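\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\CC{{\mathcal C}}
\def\FF{{\mathcal F}}
\def\PP{{\mathcal P}}
\def\RR{{\mathcal R}}
\def\UU{{\mathcal U}}
\def\id{{\mathrm{id}}}

\begin{document}
\title{Spaces of commuting diffeomorphisms are not\\
locally connected in dimension two or more}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $M$ be a closed manifold. For $d\ge2$ and $1\le r\le\infty$, denote by
$\RR^r_d(M)$ the space of $\CC^r$ actions of $\Z^d$ on $M$, that is, of
$d$-tuples of commuting $\CC^r$ diffeomorphisms, with the $\CC^r$ topology. We
ask whether this space is locally connected. Commuting tuples in a Lie group
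form a real analytic set, so in that setting the answer is yes. For
diffeomorphisms, the question was raised in the seventies by H.~Rosenberg in the
case of the circle (see \cite{Yo}, \cite[Question 2]{BE} and \cite{Na2}). The
work it has led to concerns global connectedness in dimension one. For
orientation-preserving actions on the segment or the circle, path-connectedness
holds in class $\CC^1$ by A.~Navas \cite{Na1}, and in class $\CC^{1+ac}$ by
H.~Eynard-Bontemps and Navas \cite{EN2}. On the segment, connectedness holds in
classes $\CC^\infty$ and $\CC^2$ \cite{BE,EN1}. In the negative direction,
Eynard \cite{Ey} built a smooth diffeomorphism of the half-line whose smooth
centralizer is uncountable and totally disconnected, hence not locally
connected. There, however, one of the two commuting maps is not allowed to move.
We know of no earlier answer for a manifold of dimension greater than one. The
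result below gives the answer for all of them:

\begin{theorem}\label{t:actions}
Let $M$ be a closed manifold of dimension at least $2$. For all $d\ge2$ and
$2\le r\le\infty$, the space $\RR^r_d(M)$ is not locally connected.

More precisely, there are smooth actions $a_k$, $k\ge1$, converging in the
$\CC^\infty$ topology to a smooth action $a_0$, such that $a_0,a_1,a_2,\dots$
lie in pairwise distinct connected components of some $\CC^1$ neighbourhood of
$a_0$ in $\RR^2_d(M)$, endowed with the $\CC^1$ topology. The action $a_0$ can
be taken arbitrarily $\CC^\infty$ close to the trivial one.
\end{theorem}

Both the examples and the obstruction are local. Let $B\subset\R^n$ be the
closed ball of radius $30$ about the origin. Let $\PP$ be the space of pairs
$(F,G)$ of $\CC^2$ embeddings $2B\to\R^n$ which send $B$ into $2B$ and commute
on $B$, endowed with the $\CC^1$ topology. Writing $\exp\xi$ for the time-one
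map of a vector field $\xi$, we will prove:

\begin{proposition}\label{p:local}
For every $n\ge2$, there are smooth vector fields $\sigma$, $\xi_k$ and
$\eta_k$, $k\ge0$, on $\R^n$, supported in $B$, such that the diffeomorphisms
$F_k=\exp\sigma\circ\exp\xi_k$ and $G_k=\exp\eta_k$ have the following
properties:
\begin{itemize}
\item[\textup{(a)}] $F_k$ preserves $\eta_k$, and hence commutes with $G_k$;
\item[\textup{(b)}] $\xi_k\to\xi_0$ and $\eta_k\to\eta_0$ in the $\CC^\infty$
topology;
\item[\textup{(c)}] the pairs $(F_k,G_k)$, $k\ge0$, lie in pairwise distinct
connected components of some neighbourhood $\UU$ of $(F_0,G_0)$ in $\PP$.
\end{itemize}
Moreover, $\sigma$, $\xi_0$ and $\eta_0$ can be taken arbitrarily $\CC^\infty$
small.
\end{proposition}

To deduce Theorem \ref{t:actions}, identify $\R^n$ with an open subset of $M$,
extend $F_k$ and $G_k$ by the identity and set $a_k=(F_k,G_k,\id,\dots,\id)$.
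Restricting the first two generators to $2B$ defines a $\CC^1$ continuous map
from a $\CC^1$ neighbourhood of $a_0$ to $\UU$. After discarding finitely many
$a_k$, this gives the second assertion. The first one follows, because a set
which is connected in the $\CC^r$ topology is connected in the $\CC^1$ topology.

\medskip

Commuting diffeomorphisms close to the identity are the holonomies of foliations
close to a fibration by tori (see \cite{Bo}), so one expects a counterpart for
foliations. It is Theorem \ref{t:foliations}, in the last section: on a closed
manifold, the space of foliations of given dimension and codimension, both at
least two, is either empty or not locally connected. Theorem \ref{t:fields}, in
the same section, deals with commuting vector fields.

Our construction needs two dimensions and gives nothing on the circle. It does
not cover $\CC^1$ or real analytic actions either, and it does not decide
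whether $\RR^r_d(M)$ is locally connected at the trivial action itself.

\section*{Proof of the proposition}

\subsection{Overview}\label{ss:overview}

We describe the case of the plane, where the pairs are denoted by $(f_k,g_k)$.
The map $f_k$ pushes points from left to right along a horizontal channel. At
one place in the channel, which we call the neck, the speed is very low. The
time needed to cross the neck tends to infinity with $k$, and for the limit map
$f_0$ the neck is closed. For a single diffeomorphism, this crossing time can be
varied continuously at almost no cost. The purpose of the second diffeomorphism
is to forbid this.

To that end we place a marker on each side of the neck. The marker on the left
is an arc $\gamma$ which goes across the channel and belongs to the unstable
curve of a saddle. This curve carries a transverse heteroclinic point. By
Kopell's lemma, for every commuting pair $(f,g)$ near $(f_0,g_0)$, the map $g$
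is then \emph{exactly} the identity on the continuation of $\gamma$ and on all
its forward images under $f$. The use of invariant manifolds to constrain a
centralizer is classical \cite{Ko,An,PY}. The marker on the right is simply a
point $c$ moved by $g_0$, and hence by $g$. The arcs $f^m(\gamma)$ can therefore
never pass through $c$, and their winding numbers around $c$ are locally
constant. These numbers record the crossing time.

The difficulty is to make the two markers coexist. The map $g_k$ must be the
identity on the arcs $f_k^m(\gamma)$ but not between them, and in the neck these
arcs are extremely close to each other. So $g_k-\id$ is a wave of very high
frequency there, and its amplitude must be tiny if $g_k$ is to converge. Yet at
$c$ the amplitude must be independent of $k$. Waves which are small in one
region and become large when a commutation relation carries them to another are
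used in dimension one by F.~Sergeraert \cite[Section 4]{Se} and by Eynard
\cite{Ey}. Here the gain comes from the second coordinate: the channel is
contracted vertically before the neck and expanded after it. Where the
horizontal speed is $\rho^2$, the wave has frequency of order $\rho^{-2}$ and
amplitude of order $e^{-1/\rho}$. Finally, as is usual for saddle-node
bifurcations \cite{NPT}, convergence on both sides of the neck is obtained by
fixing the crossing time modulo one.

\subsection{Notations and toolbox}\label{ss:toolbox}

We write the points of $\R^n$ as $(x,y,\zeta)$ with $\zeta\in\R^{n-2}$, identify
$\R^2$ with $\{\zeta=0\}$, and denote by $\pi$ the projection
$(x,y,\zeta)\mapsto(x,y)$. We use two classical results. The first one is
Kopell's lemma \cite{Ko}, in the following form.

\begin{lemma}\label{l:kopell}
Let $f\colon[0,1]\to[0,1]$ be a $\CC^2$ embedding with $f(0)=0$ and $f(x)<x$ for
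$x>0$. Every increasing $\CC^1$ diffeomorphism of $[0,1]$ commuting with $f$ is
the identity.
\end{lemma}

The second one is the persistence of a transverse heteroclinic orbit. Let $\Psi$
be a smooth diffeomorphism of $\R^n$ supported in $B$, and let $p\ne q$ be
hyperbolic fixed points of $\Psi$ with one-dimensional unstable manifolds.
Suppose that $W^u(p)$ meets $W^s(q)$ transversely at a point $z$, and put
$z_m=\Psi^m(z)$. Then $\Lambda=\{p,q\}\cup\{z_m,\ m\in\Z\}$ is a hyperbolic set.
The shadowing theorem \cite[Theorem 18.1.3]{KH} and the stable manifold theorem
with its continuity statement \cite[Chapter 2, \S6]{PM} give:

\begin{lemma}\label{l:hyperbolic}
For every sufficiently small $\delta>0$, the following holds for all $\CC^2$
embeddings $F\colon2B\to\R^n$ which are $\CC^1$ close enough to $\Psi$.
\begin{itemize}
\item[\textup{(i)}] There is exactly one bi-infinite orbit $(z_m(F))_{m\in\Z}$
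of $F$ with $|z_m(F)-z_m|\le2\delta$ for all $m$, and exactly one fixed point
$p(F)$ with $|p(F)-p|\le2\delta$. All these distances are in fact less than
$\delta$.
\item[\textup{(ii)}] The local unstable manifold of $p(F)$ is an embedded
$\CC^2$ arc which $F^{-1}$ contracts to $p(F)$. It contains every point having a
backward orbit in the $2\delta$-ball about $p$.
\item[\textup{(iii)}] The points $z_m(F)$ lie on the unstable curve of $p(F)$,
and the arc $\gamma(F)$ of this curve going from $z_0(F)$ to $z_1(F)$ has a
parametrization by $[0,1]$ which depends continuously on $F$.
\end{itemize}
\end{lemma}

\subsection{The initial vector field}\label{ss:initial}

We first need an action of the affine group on $[-1,1]$ which is infinitely
tangent to the identity at the endpoints (a standard device, see \cite{Ts}). For
$|y|<1$, set
\[
 \tau=\frac y{1-y^2},\qquad u=\sinh(\sinh\tau),\qquad
 W=\frac1{Du},\qquad Z=\frac u{Du}.
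\]
Then $u\colon(-1,1)\to\R$ is a diffeomorphism, and
\[
 W=\frac1{D\tau\,\cosh\tau\,\cosh(\sinh\tau)},\qquad
 Z=\frac{\tanh(\sinh\tau)}{D\tau\,\cosh\tau}.
\]
As functions of $\tau$, both $W\,D\tau$ and $Z\,D\tau$ are $O(e^{-|\tau|})$
together with all their derivatives. The derivatives of $\tau$ grow polynomially
in $|\tau|$, and $1/D\tau$ is smooth on $[-1,1]$. Hence $W$ and $Z$, extended by
zero, are smooth on $\R$. To a smooth function $\rho\ge0$ on $\R$ we associate
the planar vector field
\[
 X[\rho]=\rho(x)^2\,\partial_x+D\rho(x)\,Z(y)\,\partial_y .
\]

\begin{lemma}\label{l:straight}
Let $I$ be a bounded component of $\{\rho>0\}$, let $t=t(x)$ be a primitive of
$\rho^{-2}$ on $I$, and put $s=e^{1/\rho(x)}u(y)$. Then $(t,s)$ is a
diffeomorphism from $I\times(-1,1)$ onto $\R^2$, and in these coordinates
\[
 X[\rho]=\partial_t\qquad\text{and}\qquad
 e^{-1/\rho(x)}\,W(y)\,\partial_y=\partial_s .
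\]
\end{lemma}

\begin{proof}
The function $\rho$ is Lipschitz on $I$ and vanishes at its endpoints, so $t$
maps $I$ diffeomorphically onto $\R$. This gives the first assertion. Next,
$X[\rho]\cdot t=1$ and, since $Z\,Du=u$,
\[
 X[\rho]\cdot s=e^{1/\rho}\,(-D\rho\;u+D\rho\;Z\,Du)=0 .
\]
The second formula follows from $W\,Du=1$.
\end{proof}

Fix a smooth function $\rho_0\colon\R\to[0,1]$ such that
\[
 \{\rho_0>0\}=(-6,5)\cup(5,9)\qquad\text{and}\qquad
 \rho_0=1\ \text{ on }[-4,4].
\]
The channel is $[-6,9]\times[-1,1]$, the neck is at $x=5$, and we set
\[
 c=(7,0),\qquad p=(-4,-2),\qquad q=(4,2).
\]
We obtain the initial vector field $X_0$ by modifying $X[\rho_0]$ in three
places. In the discs of radius $1/2$ about $p$ and $q$, we use cut-off functions
to take convex combinations with the linear saddles
\[
 (x+4)\,\partial_x-(y+2)\,\partial_y\qquad\text{and}\qquad
 -(x-4)\,\partial_x+(y-2)\,\partial_y
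\]
respectively, so that $X_0$ equals these saddles near $p$ and $q$. Outside the
disc of radius $15$ about the origin, we arrange that $X_0$ points strictly
inwards along the boundary of the closed disc $\Delta$ of radius $20$, and
vanishes outside the disc of radius $21$. Thus:
\begin{itemize}
\item $X_0=X[\rho_0]$ on the channel;
\item $X_0=\partial_x$ on the box $K=[-3,3]\times[-5,5]$;
\item $X_0$ is a positive multiple of $\partial_x$ along
$(-4,3]\times\{-2\}$ and along $[-3,4)\times\{2\}$.
\end{itemize}

We now make these two separatrices cross. Fix a smooth function
$\psi\colon\R\to[0,5]$ supported in $(1/4,3/4)$, with $\psi(1/2)=4$ and
$D\psi(1/2)\neq0$. Let $N\ge2$ be an integer, and let $V$ be a smooth function
supported in $(-5,5)$ and equal to $1$ on $[-4,4]$. Both will be specified in
Subsection \ref{ss:pairs}. Set
\[
 S=\psi(Nx)\,V(y)\,\partial_y\qquad\text{and}\qquad
 f_0=\exp S\circ\exp(X_0/N).
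\]
The points $p$ and $q$ are hyperbolic saddles of $f_0$. Since $S$ is supported
in $\{0<x<1/N\}$, the segment $[-4,0]\times\{-2\}$ lies in $W^u(p)$, and the
segment $\Sigma=[0,4]\times\{2\}$ lies in $W^s(q)$ and is mapped into itself.
Applying $f_0$ twice to the first segment, we see that $W^u(p)$ contains the
graph
\[
 y=-2+\psi(Nx)+\psi(Nx-1),\qquad -4\le x\le2/N .
\]
This graph meets $\Sigma$ transversely at $z=(\frac1{2N},2)$, and
$f_0(z)=(\frac3{2N},2)$. The orbit of $z$ lies on the line $y=2$ for nonnegative
times and on the line $y=-2$ for negative times.

Let $\gamma$ be the part of the graph going from $z$ to $f_0(z)$, and let
$\Gamma$ be the loop made of $\gamma$ followed by the straight segment back to
$z$. The vertical half-line going down from $(1/N,0)$ meets $\Gamma$ only at
$(1/N,-2)$, where $\Gamma$ crosses it from left to right. The winding numbers of
$\Gamma$ therefore satisfy
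\begin{equation}\label{e:wind}
 \operatorname{wind}\bigl(\Gamma,(\tfrac1N,0)\bigr)=1,\qquad
 \operatorname{wind}\bigl(\Gamma,(x,0)\bigr)=0\quad\text{for }
 x\notin\bigl[\tfrac1{2N},\tfrac3{2N}\bigr].
\end{equation}

\subsection{The deformation process}\label{ss:deformation}

To open the neck, choose a smooth function $\chi\ge0$ supported in $(4,6)$ with
$\chi(5)>0$, and consider, for $\varepsilon>0$, the crossing time
\[
 T(\varepsilon)=\int_0^7(\rho_0+\varepsilon\chi)^{-2}\,dx .
\]
It is continuous and strictly decreasing, and by monotone convergence it tends
to $+\infty$ as $\varepsilon\to0$. So there is an integer $k_0\ge1$ and a
sequence $\varepsilon_k\to0$, $k\ge k_0$, with $T(\varepsilon_k)=k$. Until the
end of the proof, the index $k$ is either $0$ or at least $k_0$. For $k\ge k_0$,
set
\[
 \rho_k=\rho_0+\varepsilon_k\chi,\qquad
 X_k=X_0+\kappa(y)\bigl(X[\rho_k]-X[\rho_0]\bigr),\qquad
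 f_k=\exp S\circ\exp(X_k/N),
\]
where $\kappa$ is smooth, equal to $1$ on $[-1,1]$ and supported in
$(-3/2,3/2)$. Then $X_k\to X_0$ in the $\CC^\infty$ topology, $X_k=X[\rho_k]$ on
the channel, and $X_k=X_0$ outside $(4,6)\times(-3/2,3/2)$. In particular, the
above description of $p$, $q$, $\Sigma$, $\gamma$ and the orbit of $z$ is valid
for every $f_k$, and $f_k$ sends $\Delta$ into its interior.

Define a primitive $t_k$ of $\rho_k^{-2}$ on $\{\rho_k>0\}$ as follows. For
$k\ge k_0$, this set is the interval $(-6,9)$ and we require $t_k(0)=0$, so that
$t_k(7)=k$. For $k=0$, it has two components and we require $t_0(0)=t_0(7)=0$.
In all cases $t_k(x)=x$ for $|x|\le4$. Fix a smooth $1$-periodic function
$\beta$ supported in $\Z+[-1/8,1/8]$, with $\beta(0)=1$. Our wave is the vector
field
\[
 Y_k=v_k(x)\,W(y)\,\partial_y,\qquad\text{where}\quad
 v_k=\begin{cases}e^{-1/\rho_k}\,\beta(Nt_k)&\text{on }\{\rho_k>0\},\\
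 0&\text{elsewhere.}\end{cases}
\]

\begin{lemma}\label{l:wave}
The vector fields $Y_k$ are smooth and converge to $Y_0$ in the $\CC^\infty$
topology. Each $Y_k$ is invariant under $\exp(X_k/N)$, and its support is
disjoint from that of $S$. For every $\lambda\ne0$, the map $\exp(\lambda Y_0)$
moves the point $c$.
\end{lemma}

\begin{proof}
We claim that, on $\{\rho_k>0\}$,
\[
 D^mv_k=e^{-1/\rho_k}\,\rho_k^{-2m}\,P_m ,
\]
where $P_m$ is a polynomial, with coefficients independent of $k$, in the
functions $D^j\rho_k$ and $(D^j\beta)(Nt_k)$, $0\le j\le m$. Indeed,
differentiating this formula gives
\[
 P_{m+1}=(1-2m\rho_k)\,D\rho_k\,P_m+\rho_k^2\,DP_m ,
\]
and $\rho_k^2\,DP_m$ has the required form because $\rho_k^2\,Dt_k=1$. The
arguments of $P_m$ are bounded uniformly in $k$, and $e^{-1/a}a^{-2m-2}$ is
bounded for $a>0$. Hence
\begin{equation}\label{e:flat}
 |D^mv_k|\le C_m\,\rho_k^2\qquad\text{on }\{\rho_k>0\},
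\end{equation}
with $C_m$ independent of $k$. All derivatives of $v_k$ thus tend to zero at the
finitely many boundary points of $\{\rho_k>0\}$, so $v_k$ is smooth and
\eqref{e:flat} holds on $\R$.

Since $Nt_k(7)$ is an integer, we have for all $k$, including $k=0$,
\[
 \beta(Nt_k(x))=\beta\Bigl(N\!\int_0^x\rho_k^{-2}\Bigr)\ \text{ on }(-6,5),
 \qquad
 \beta(Nt_k(x))=\beta\Bigl(N\!\int_7^x\rho_k^{-2}\Bigr)\ \text{ on }(5,9).
\]
Therefore $v_k=v_0$ outside $(4,6)$, and $D^mv_k\to D^mv_0$ uniformly on
$\{|x-5|\ge a\}$ for every $a>0$. On $\{|x-5|\le a\}$, inequality \eqref{e:flat}
bounds $|D^mv_k|$ and $|D^mv_0|$ by $C'_m(a+\varepsilon_k)^2$, with $C'_m$
independent of $a$ and $k$. Letting $k\to\infty$ and then $a\to0$ proves the
convergence.

By Lemma \ref{l:straight}, each component of $\{\rho_k>0\}\times(-1,1)$ is
invariant under the flow of $X_k$ and has coordinates $(t,s)\in\R^2$, with
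$t=t_k(x)$, in which
\[
 X_k=\partial_t\qquad\text{and}\qquad Y_k=\beta(Nt)\,\partial_s .
\]
As $Y_k$ vanishes outside these components, it is invariant under
$\exp(X_k/N)$. For $k=0$, the point $c$ has coordinates $(0,0)$ and
$\exp(\lambda Y_0)$ sends it to $(0,\lambda)$. Finally, on the support of $S$ we
have $Nt_k(x)=Nx\in(1/4,3/4)$, and $\beta$ vanishes on this interval.
\end{proof}

The crossing time can be read off from the images of the loop $\Gamma$:

\begin{lemma}\label{l:count}
For all $m\ge0$, the loop $f_k^m(\Gamma)$ avoids $c$. Its winding number around
$c$ is $1$ if $k\ge k_0$ and $m=Nk-1$, and is $0$ in all other cases.
\end{lemma}

\begin{proof}
Since $f_k$ is an orientation-preserving diffeomorphism of the plane, it
suffices to locate $f_k^{-m}(c)$ with respect to $\Gamma$. The backward orbit of
$c$ under $\exp(X_k/N)$ lies on the axis $y=0$ and in the support of $Y_k$, where
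$\exp S$ is the identity. So it is also the backward orbit under $f_k$. For
$k=0$, it stays in $(5,9)\times\{0\}$. For $k\ge k_0$, the abscissa $x$ of
$f_k^{-m}(c)$ is given by $t_k(x)=k-m/N$. It equals $1/N$ when $m=Nk-1$, and lies
outside $[\frac1{2N},\frac3{2N}]$ otherwise. We conclude by \eqref{e:wind}.
\end{proof}

\subsection{The commuting pairs}\label{ss:pairs}

We pass to $\R^n$ by making the plane attracting. For $1\le j\le4$, let
$\mu_j(\zeta)$ be a smooth function equal to $1$ for $|\zeta|\le j$ and supported
in $\{|\zeta|<j+1\}$. Let $\alpha(x,y)$ be a smooth function equal to $1$ on the
closed disc $\Delta'$ of radius $21$ and supported in the disc of radius $22$.
Set
\[
 \hat X_k=\mu_3X_k-\alpha\mu_1\,\zeta\cdot\partial_\zeta,\qquad
 \hat S=\mu_3S,\qquad \hat Y_k=\mu_2Y_k
\]
(for $n=2$, these are just $X_k$, $S$ and $Y_k$) and, for a number $\lambda>0$,
\[
 \hat F_k=\exp\hat S\circ\exp(\hat X_k/N),\qquad
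 \hat G_k=\exp(\lambda\hat Y_k).
\]
The set $\Delta'\times\{|\zeta|\le3\}$ contains the support of $\hat Y_k$ and is
invariant under the flow of $\hat X_k$. On this set, that flow is the product of
the flows of $X_k$ and of $-\mu_1\zeta\cdot\partial_\zeta$, and the second factor
preserves $\mu_2$. By Lemma \ref{l:wave}, $\hat F_k$ therefore preserves
$\hat Y_k$. On the compact set $Q=\Delta\times\{|\zeta|\le1\}$, we have
\begin{equation}\label{e:product}
 \hat F_k=f_k\times e^{-1/N}\id\qquad\text{and}\qquad
 \hat G_k=\exp(\lambda Y_k)\times\id .
\end{equation}

The shear $\exp\hat S$ is far from the identity. We make it small by a
conjugation which flattens the middle of the box $K$. Fix smooth functions $b$,
$E$ and $V_1$ such that
\begin{itemize}
\item $b$ is supported in $(-3,3)$ and equals $1$ on $[-1,1]$;
\item $E$ and $V_1$ are supported in $(-5,5)$, with $E(y)=-y$ and $V_1(y)=1$ for
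$|y|\le4$.
\end{itemize}
The diffeomorphism $h=\exp(\sqrt N\,E\,\partial_y)$ of $\R$ is multiplication by
$e^{-\sqrt N}$ on $[-4,4]$. We now specify the function $V$ by
\[
 V\,\partial_y=h^*\bigl(e^{-\sqrt N}\,V_1\,\partial_y\bigr).
\]
As required, it is supported in $(-5,5)$ and equals $1$ on $[-4,4]$. Put
\[
 H=\exp\bigl(\sqrt N\,\mu_4(\zeta)\,b(x)\,E(y)\,\partial_y\bigr),\qquad
 \sigma=H_*\hat S,\quad \xi_k=\tfrac1N\,H_*\hat X_k,\quad
 \eta_k=\lambda\,H_*\hat Y_k .
\]
These vector fields are supported in $B$ and satisfy properties (a) and (b) of
Proposition \ref{p:local}. Since $X_0=\partial_x$ and $\alpha=1$ on $K$, and
since $b=1$ on the support of $S$,
\[
 \xi_0=\frac1N\,\hat X_0+\frac1{\sqrt N}\,\mu_3(\zeta)\,Db(x)\,E(y)\,\partial_y,
 \qquad
 \sigma=e^{-\sqrt N}\,\mu_3(\zeta)\,\psi(Nx)\,V_1(y)\,\partial_y .
\]
The vector field $\hat X_0$ does not depend on $N$, so both expressions tend to
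$0$ in the $\CC^\infty$ topology as $N\to\infty$. Choosing first $N$ large and
then $\lambda$ small, we make $\sigma$, $\xi_0$ and $\eta_0$ as small as we wish.

\subsection{The winding numbers}\label{ss:winding}

It remains to prove (c). The diffeomorphism $H$ is supported in $B$, so
conjugation by $H$ is a homeomorphism of $\PP$, and we may work with the pairs
$(\hat F_k,\hat G_k)$.

By \eqref{e:product}, $p$ and $q$ are hyperbolic fixed points of $\hat F_0$ with
one-dimensional unstable manifolds. The stable manifold of $q$ contains
$\Sigma\times\{|\zeta|\le1\}$, and so it meets $W^u(p)$ transversely at $z$.
Apply Lemma \ref{l:hyperbolic} to $\Psi=\hat F_0$, with some $\delta<1/2$. The
set $\Lambda$ lies in $[-4,4]\times\{\pm2\}$, so its $\delta$-neighbourhood is
contained in $Q$ and $\hat G_0$ is the identity there. Moreover, $\hat F_0$ sends
$Q$ into its interior, and $\hat G_0$ has no fixed point in the compact set
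$Q\cap\pi^{-1}(c)$, by Lemma \ref{l:wave} and \eqref{e:product}. Hence there is a
neighbourhood $\UU$ of $(\hat F_0,\hat G_0)$ in $\PP$ such that every
$(F,G)\in\UU$ satisfies:
\begin{itemize}
\item[(U1)] the conclusions of Lemma \ref{l:hyperbolic} hold for $F$, and
$F(Q)\subset Q$;
\item[(U2)] $|G-\id|<\delta$ on the $\delta$-neighbourhood of $\Lambda$;
\item[(U3)] $G$ has no fixed point in $Q\cap\pi^{-1}(c)$.
\end{itemize}
Shrinking $\UU$, we may also assume that the unstable eigenvalue of $F$ at $p(F)$
is positive, as it is for $\hat F_0$.

\begin{lemma}\label{l:fixed}
For all $(F,G)\in\UU$ and $m\ge0$, the arc $F^m(\gamma(F))$ is contained in $Q$
and is fixed pointwise by $G$.
\end{lemma}

\begin{proof}
The maps $F$ and $G$ commute on $Q\subset B$, so the points $G(z_l(F))$,
$l\in\Z$, form an orbit of $F$. By (U2), $|G(z_l(F))-z_l|\le2\delta$ for all $l$.
The uniqueness in Lemma \ref{l:hyperbolic}(i) gives $G(z_l(F))=z_l(F)$. In the
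same way, $G(p(F))=p(F)$.

Let $J$ be the subarc of the local unstable manifold joining $p(F)$ to
$z_{-l}(F)$, with $l\ge0$ so large that $J$ lies in the $\delta$-ball about $p$.
Then $F^{-1}$ sends $J$ into itself. By (U2) and the commutation relation, every
point of $G(J)$ has a backward orbit in the $2\delta$-ball about $p$. So $G(J)$
is a subarc of the local unstable manifold. It has the same endpoints as $J$, and
hence equals $J$. Thus $G$ induces an orientation-preserving $\CC^2$
diffeomorphism of $J$ which commutes with the $\CC^2$ contraction $F^{-1}$. By
Lemma \ref{l:kopell}, $G$ is the identity on $J$.

By (U1), all the arcs $F^j(J)$, $j\ge0$, lie in $Q$, where $F$ and $G$ commute.
By induction on $j$, they are fixed pointwise by $G$. Finally, $F^m(\gamma(F))$
is contained in $F^{l+m+1}(J)$.
\end{proof}

Let $(F,G)\in\UU$ and $m\ge0$. By Lemma \ref{l:fixed} and (U3), the planar path
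$\pi\circ F^m\circ\gamma(F)$ avoids $c$. Its endpoints $\pi(z_m(F))$ and
$\pi(z_{m+1}(F))$ lie in the half-plane $\{y>1\}$, which does not contain $c$.
Closing the path by a straight segment, we get a loop in $\R^2\setminus\{c\}$.
Let $\nu_m(F,G)\in\Z$ be its winding number around $c$. For fixed $m$, the loop
depends continuously on $(F,G)$, by Lemma \ref{l:hyperbolic}(iii). So every
$\nu_m$ is a locally constant function on the same neighbourhood $\UU$.

The pair $(\hat F_k,\hat G_k)$ belongs to $\UU$ for $k=0$ and for all large $k$.
For these pairs, $\gamma(\hat F_k)=\gamma$. Since $f_k$ maps the horizontal
segment $\Sigma$ into itself, the loop defining $\nu_m$ is $f_k^m(\Gamma)$, up to
parametrization. Lemma \ref{l:count} now gives
\[
 \nu_m(\hat F_0,\hat G_0)=0\ \text{ for all }m,\qquad
 \nu_m(\hat F_k,\hat G_k)=
 \begin{cases}1&\text{if }m=Nk-1,\\0&\text{otherwise.}\end{cases}
\]
No two of these pairs can lie in the same connected component of $\UU$.
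Discarding finitely many indices and renumbering the others, we obtain (c), and
Proposition \ref{p:local} is proved.\qed

\section*{More examples}

The deduction of Theorem \ref{t:actions} uses very little about $\Z^d$. It
applies to any finitely generated group with two commuting elements which some
homomorphism to $\Z^2$ sends to a basis, for instance to any right-angled Artin
group which is not free. In this section we transfer Proposition \ref{p:local} to
two other spaces, by suspension.

By a $\CC^r$ \emph{foliation} we mean an integrable $\CC^r$ plane field, and the
space of these carries the $\CC^r$ topology of plane fields.

\begin{theorem}\label{t:foliations}
Let $\FF$ be a smooth foliation of dimension $d\ge2$ and codimension $n\ge2$ on a
closed manifold $M$. There is a smooth foliation $\FF_0$, homotopic to $\FF$ as a
plane field, at which the space of $\CC^r$ foliations of $M$ is not locally
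connected, for every $2\le r\le\infty$. If $\FF$ restricts on some open subset to
a copy of the product foliation of $\T^d\times\R^n$ by tori, then $\FF_0$ can be
taken arbitrarily $\CC^\infty$ close to $\FF$.
\end{theorem}

\begin{theorem}\label{t:fields}
On a closed manifold of dimension at least $3$, and for every $2\le r\le\infty$,
the space of pairs of commuting $\CC^r$ vector fields is not locally connected in
the $\CC^r$ topology.
\end{theorem}

Both proofs use the same isotopies. Let $\ell\colon[0,1]\to[0,1]$ be smooth,
equal to $0$ near $0$ and to $1$ near $1$. With the notations of Proposition
\ref{p:local}, set
\[
 F_{k,\theta}=\exp\bigl(\ell(\theta)\sigma\bigr)\circ
 \exp\bigl(\ell(\theta)\xi_k\bigr)\qquad\text{for }0\le\theta\le1,
\]
and extend this smoothly to all $\theta\in\R$ by the rule
$F_{k,\theta+1}=F_{k,\theta}\circ F_k$.

\begin{proof}[Proof of Theorem \ref{t:foliations}]
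Suppose first that $\FF$ contains an open set $\T^d\times\R^n$ foliated by tori.
For $\theta\in\R^d$, put $\Phi_{k,\theta}=F_{k,\theta_1}\circ\exp(\theta_2\eta_k)$.
Since $F_k$ preserves $\eta_k$,
\[
 \Phi_{k,\theta+e_1}=\Phi_{k,\theta}\circ F_k,\qquad
 \Phi_{k,\theta+e_2}=\Phi_{k,\theta}\circ G_k,\qquad
 \Phi_{k,\theta+e_i}=\Phi_{k,\theta}\quad(i>2).
\]
So the foliation of $\R^d\times\R^n$ by the graphs of the maps
$\theta\mapsto\Phi_{k,\theta}(w)$, $w\in\R^n$, descends to $\T^d\times\R^n$. It
agrees with $\FF$ outside $\T^d\times B$, and thus extends to a smooth foliation
$\FF_k$ of $M$. It is transverse to the factors $\R^n$, so $\FF_k$ is homotopic
to $\FF$ as a plane field. By Proposition \ref{p:local}, $\FF_k\to\FF_0$ in the
$\CC^\infty$ topology, and $\FF_0$ is as close to $\FF$ as we wish.

Consider a $\CC^2$ foliation which is $\CC^1$ close to $\FF_0$, and lift it to
$\R^d\times\R^n$. Its leaf through $(0,w)$, for $w\in2B$, contains a graph over
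the cube $[0,1]^d$. Let $F(w)$ and $G(w)$ be the values of this graph at $e_1$ and
$e_2$. These maps are obtained by integrating $\CC^2$ vector fields, so they are
$\CC^2$ embeddings and depend continuously on the foliation in the $\CC^1$
topology. For $w\in B$, the points $F(w)$ and $G(w)$ lie in $2B$, and the value of
the graph at $e_1+e_2$ is both $G(F(w))$ and $F(G(w))$. We have thus defined a
continuous map from a $\CC^1$ neighbourhood of $\FF_0$ to $\UU$, and it sends
$\FF_k$ to $(F_k,G_k)$. By property (c), the component of $\FF_0$ in this
neighbourhood contains no $\FF_k$ with $k\ge1$. This proves the theorem in the
case considered.

To reduce the general case to this one, we use the following special case of
W.~Thurston's existence theorem (\cite{Th}, see also \cite[Theorem 1.2]{Me}).
\emph{Let $P$ be a compact manifold and $\varphi\colon P\to\R^n$, $n\ge2$, a smooth
map. Let $\omega$ be an $\R^n$-valued $1$-form of rank $n$ everywhere, equal to
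$d\varphi$ near $\partial P$. Then $\ker\omega$ is homotopic, relative to
$\partial P$, to a smooth foliation which coincides with $\ker d\varphi$ near
$\partial P$.}

Work in a chart $\R^{d+n}$ of $M$ in which $\FF$ is defined by a linear surjection
$L\colon\R^{d+n}\to\R^n$. Embed $\T^{d-1}\times D^2$ in $\R^{d+1}$. Its boundary
is a torus $\T^d$ whose Gauss map has degree equal to the Euler characteristic of
$\T^{d-1}\times D^2$, namely zero, and is therefore null-homotopic. The signed
distance to this torus in $\R^{d+1}$, together with the last $n-1$ coordinates of
$\R^{d+n}$, defines a submersion $\varphi$ near a closed tubular neighbourhood
$\Omega\cong\T^d\times D^n$, whose fibres in $\Omega$ are the tori. As a map from
$\Omega$ to the connected space of linear surjections $\R^{d+n}\to\R^n$, the
differential $d\varphi$ is homotopic to the constant $L$. By homotopy extension,
there is a compactly supported homotopy of forms of rank $n$ from $dL$ to a form
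$\omega$ equal to $d\varphi$ near $\Omega$. Extend $\varphi$ to a smooth map equal
to $L$ outside a compact set, and apply Thurston's theorem to a large ball with the
interior of $\Omega$ removed. We obtain a foliation of $M$, homotopic to $\FF$ as a
plane field, which is the product foliation by tori in the interior of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fields}]
Let $n+1$ be the dimension of the manifold, and identify $\T^1\times\R^n$ with an
open subset of it. On $\R\times\R^n$, push the commuting vector fields
$\partial_\theta$ and $\eta_k$ forward by
$(\theta,w)\mapsto(\theta,F_{k,\theta}(w))$. Since $F_k$ preserves $\eta_k$, the
resulting fields are $1$-periodic in $\theta$ and descend to commuting fields $A_k$
and $A'_k$ on $\T^1\times\R^n$. The field $A'_k$ is supported in $\T^1\times B$.
Multiplying $A_k$ by a fixed compactly supported function equal to $1$ on
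$\T^1\times3B$ therefore preserves commutation. After extension by zero, we get
smooth commuting pairs $(A_k,A'_k)$ which converge to $(A_0,A'_0)$ in the
$\CC^\infty$ topology.

Let $(A,A')$ be a commuting $\CC^2$ pair which is $\CC^1$ close to $(A_0,A'_0)$.
Let $F$ be the first return map of $A$ to the section $\{\theta=0\}$. It is defined
and of class $\CC^2$ near $2B$. The $\CC^2$ vector field
\[
 \eta=A'-\frac{d\theta(A')}{d\theta(A)}\,A
\]
is tangent to the section. The flow of $A$ preserves both $A$ and $A'$, so
$F_*\eta$ is congruent to $A'$ modulo $A$. Being tangent to the section, it equals
$\eta$. Hence $(F,\exp\eta)$ is an element of $\PP$. It depends continuously on
$(A,A')$ in the $\CC^1$ topology, and it equals $(F_k,G_k)$ when
$(A,A')=(A_k,A'_k)$. Property (c) of Proposition \ref{p:local} completes the proof.
\end{proof}

\end{document}
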